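\documentclass[onecolumn,12pt,nofootinbib,prd,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eu}{\operatorname{eu}}

\begin{document}
\title{Unphysical 't~Hooft anomalies of two-dimensional topological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gripaios, Randal-Williams and Tooby-Smith showed that a symmetry of an
unextended topological field theory can fail to be gaugeable, by exhibiting one
with a non-integral trace. We give a necessary and sufficient condition for
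gauging any internal generalized symmetry of any unextended oriented theory in
two dimensions over $\bbC$. For a theory with one vacuum, a finite cyclic group
can be gauged exactly when it acts by a permutation representation. If fermionic
states are allowed, the obstruction for any finite group consists of
non-integrality of traces and a further class of order at most two, which can be
non-zero. We also determine which anomalies can be removed by enlarging the
symmetry.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A global symmetry has a 't~Hooft anomaly if it cannot be coupled to a background
gauge field. For topological field theories, Gripaios, Randal-Williams and
Tooby-Smith \cite{GRT} made this precise using a \emph{globalization map}, from
theories with gauge symmetry to theories with global symmetry. For fully
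extended theories, the cobordism hypothesis implies that this map is an
equivalence. For other theories it need not be surjective, and they call such a
failure an \emph{unphysical anomaly}. Their example is in two dimensions, where
an unextended oriented theory is a commutative Frobenius algebra $A$. A gaugeable
automorphism of $A$ has integer trace, and they give an automorphism which does
not.

Several questions remain. Is integrality of traces the only obstruction? If not,
what is the image of the globalization map, and how does it depend on the
multiplication in $A$? Do the anomalies form a group that one can describe? And
can they be removed, as cohomological anomalies can, by passing to a larger
symmetry? Here we answer these questions for internal symmetries of oriented
theories in two dimensions.

It is enough to consider a theory with a single vacuum, meaning that $A$ is a
local algebra. A generalized group is given by its classifying space $X$. It acts
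on $A$ through $\pi_1X$, with some character $\chi$. Our main result
(Theorem~\ref{thm:main}) is that the symmetry can be gauged if and only if it can
be gauged on annuli and tori. This condition involves $\chi$ alone, so the
multiplication in $A$ never obstructs gauging. The reason is that a local algebra
other than $\bbC$ has a socle which squares to zero. If twisted sectors are made
to multiply into the socle, then all the consistency conditions coming from more
complicated surfaces hold trivially.

The criterion turns the study of anomalies into character theory. For theories
valued in vector spaces we find that integrality is far from sufficient. For each
$g\in\pi_1X$, the numbers $\chi(g^n)$ must count the fixed points of the iterates
of a permutation of a set. For cyclic and free groups this is the only condition
(Theorem~\ref{thm:cyclic}). In particular, an automorphism of finite order can be
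gauged if and only if it is a permutation matrix in some basis.

For theories valued in super vector spaces the positivity conditions disappear,
and for a finite group $G$ the obstruction takes values in an abelian group. We
show that this group is $\bbZ^r\oplus(\bbZ/2)^s$, where the free part records the
failure of traces to be integers (Theorem~\ref{thm:finite}). The torsion class
vanishes if $G$ has abelian Sylow $2$-subgroups, and it vanishes on stacking two
copies of the theory. It is non-zero for an action of $C_3\times Q_8$ on a
six-dimensional algebra. Finally, an anomaly can be removed by enlarging the
symmetry if and only if it is not detected by any single group element
(Theorem~\ref{thm:extend}).

We fix conventions in \S\ref{sec:tft} and prove the criterion in
\S\ref{sec:main}. We apply it to cyclic and free groups in \S\ref{sec:cyclic},
to finite groups in \S\ref{sec:finite}, and to enlargements of the symmetry in
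\S\ref{sec:extend}. Earlier work is discussed in \S\ref{sec:disc}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological field theories}\label{sec:tft}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Gauge symmetries and globalization}

Our target is the category of finite-dimensional complex vector spaces (the
\emph{bosonic} case) or super vector spaces (the \emph{super} case). A statement
which names neither holds for both. In the super case, structure maps are even,
`commutative' and `symmetric' have their graded meanings, $\trc$ is the
supertrace, and Koszul signs are left implicit.

Let $X$ be a connected CW complex and put $\Gamma=\pi_1X$. An $X$-manifold is a
compact oriented manifold with a map to $X$. The objects of the symmetric
monoidal category $\Bord^X$ are closed one-dimensional $X$-manifolds. Its
morphisms are $X$-bordisms, up to diffeomorphism and homotopy relative to the
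boundary. An \emph{$X$-theory} is a symmetric monoidal functor $Z$ from $\Bord^X$
to the target. These are the homotopy quantum field theories of \cite{Turaev}.
For $X=BG$, with $G$ a topological group, they are the objects of
${}^{G\times SO(2)}\mathrm{TFT}_{2,1}$ in \cite{GRT}.

We use the standard description of such a functor by its correlators. There is a
state space $Z(\gamma)$ for each $X$-circle $\gamma$. For each connected
$X$-surface $\Sigma$, with all boundary circles regarded as incoming, there is a
linear form
\[
\langle\Sigma\rangle:\ \bigotimes_{\gamma\subset\partial\Sigma}Z(\gamma)\longrightarrow\bbC,
\]
invariant under diffeomorphism and homotopy relative to the boundary. Writing
$\bar\gamma$ for $\gamma$ with the opposite orientation, these data define a
theory exactly when two conditions hold. First, the constant cylinder on $\gamma$
pairs $Z(\gamma)$ perfectly with $Z(\bar\gamma)$. Second, gluing $\gamma$ to
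$\bar\gamma$, whether they lie on one surface or on two, corresponds to
contraction with the inverse of this pairing.

Restricting $Z$ to constant maps with value $x\in X$ gives a commutative
Frobenius algebra $A_x$. We denote its counit by $\epsilon$. The cylinders that
factor through paths in $X$ make the $A_x$ into a local system. This local system
is the \emph{globalization} of $Z$. It amounts to a single commutative Frobenius
algebra $A$ with an action of $\Gamma$ preserving $\epsilon$. We call such an $A$
\emph{gaugeable} over $X$ if it is isomorphic to the globalization of an
$X$-theory. Gaugeability is preserved by pulling back along any map $X'\to X$.

An element of $A_x$ can be inserted at any point of an $X$-surface lying over
$x$. Insertions can be moved by parallel transport, and insertions at the same
point multiply. In particular, a point of $\gamma$ over $x$ makes $Z(\gamma)$ into
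an $A_x$-module.

\subsection{Reduction to a single vacuum}

The algebra $A$ is a finite product of local algebras, one for each primitive
idempotent. As $x$ varies, the primitive idempotents form a finite covering space
$\tilde X\to X$, which carries a local system $\tilde A$ of local Frobenius
algebras. The components of $\tilde X$ correspond to the $\Gamma$-orbits of local
factors, and their fundamental groups are the stabilizers. The following is a
form of Turaev's transfer \cite{Turaev}.

\begin{lem}\label{lem:local}
$A$ is gaugeable over $X$ if and only if $\tilde A$ is gaugeable over every
component of $\tilde X$.
\end{lem}
\begin{proof}
Let $Z$ gauge $A$. A lift to $\tilde X$ of a connected $X$-manifold is a flat
choice of primitive idempotent $e$ along it. Assign $eZ(\gamma)$ to a lifted
circle, and assign to a lifted surface its correlator with $e$ inserted. The
operator $e$ is a self-adjoint projection, so the cylinder pairings stay perfect.
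An insertion of $e$ can be duplicated and moved to both sides of a cut, so the
gluing rule holds.

Conversely, given a gauging $\tilde Z$ of $\tilde A$, put
$Z(\gamma)=\bigoplus_{\tilde\gamma}\tilde Z(\tilde\gamma)$ and
$\langle\Sigma\rangle=\sum_{\tilde\Sigma}\langle\tilde\Sigma\rangle$, summing over
lifts. The lifts of a glued surface are the lifts of the cut surface that agree
on the two sides of the cut. This gives the gluing rule.
\end{proof}

From now on $A$ is local unless we say otherwise. We write $\fm$ for its maximal
ideal, which is nilpotent, $\tau:A\to A/\fm=\bbC$ for the quotient map, and
\[
\chi(g)=\trc(g\,|\,A),\qquad g\in\Gamma .
\]
The map $\tau$ is $\Gamma$-invariant. Since $A$ is self-dual,
$\chi(g)=\chi(g^{-1})$.

Examples are plentiful. Given a representation $U$ with an invariant
non-degenerate symmetric form, set
\begin{equation}\label{eq:AU}
A(U)=\bbC1\oplus U\oplus\bbC w,\qquad uu'=(u,u')w,\qquad Uw=0,\quad w^2=0,
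\end{equation}
and let $\epsilon$ be the coefficient of $w$ (see, for example, \cite{KOK}). This
algebra has character $2+\chi_U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauging generalized symmetries}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Annular theories}

Call an $X$-circle \emph{essential} if it is not null-homotopic. Let $\Ann^X$ be
the symmetric monoidal subcategory of $\Bord^X$ whose objects are unions of
essential circles, and whose morphisms are unions of annuli and tori.

Two $X$-discs $D,D'$ with the same boundary determine an $X$-sphere $D'-D$. A
$\Gamma$-invariant homomorphism $\rho:\pi_2X\to\bbC^\times$ can be evaluated on
any $X$-sphere, without choosing a base point. Now suppose that an $X$-torus $T$
contains a non-separating simple closed curve which is null-homotopic in $X$. Cut
along the curve and cap both sides with the same null-homotopy, obtaining a
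sphere $S$. Let $g\in\Gamma$ be the holonomy of a loop in $T$ crossing the curve
once. We call $(S,g)$ a \emph{compression} of $T$.

An \emph{annular extension} of $\chi$ consists of a $\Gamma$-invariant
homomorphism $\rho:\pi_2X\to\bbC^\times$ and a symmetric monoidal functor $Y$ from
$\Ann^X$ to the target, such that
\begin{enumerate}
\item[(a)] replacing an interior disc $D$ of an annulus or torus by $D'$
multiplies its value under $Y$ by $\rho(D'-D)$;
\item[(b)] $Y(T)=\rho(S)\chi(g)$ for every compression $(S,g)$ of a torus $T$.
\end{enumerate}

\begin{thm}\label{thm:main}
A local commutative Frobenius algebra $A$ with an action of $\pi_1X$ is gaugeable
over $X$ if and only if its character has an annular extension. If $A\neq\bbC$,
then every annular extension is the restriction of a gauging.
\end{thm}

Together with Lemma~\ref{lem:local}, this describes the image of the
globalization map. We prove the two directions in turn.

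\subsection{From a gauging to an annular extension}

Let $Z$ gauge $A$. A class $\sigma\in\pi_2(X,x)$, viewed as a disc with constant
boundary, gives a state $u(\sigma)\in A_x$. The map $u$ is a $\Gamma$-equivariant
homomorphism to the group of units, so $\rho=\tau\circ u$ is an invariant
homomorphism. Replacing a disc $D$ by $D'$ has the same effect as inserting
$u(D'-D)$.

Cut a torus $T$ along a non-separating circle $\gamma$, obtaining a cylinder $C$.
The value of $T$ with an insertion of $a$ is $\trc(a\,Z(C))$. The map $Z(C)$
preserves each subspace $\fm^iZ(\gamma)$, so $a\,Z(C)$ is nilpotent if $a\in\fm$.
Inserting $a$ therefore multiplies $Z(T)$ by $\tau(a)$. This proves (a) for tori.

For (b), use the null-homotopy in the compression to make the map constant on the
curve. The map then factors through a pinched torus, which is homotopy equivalent
to $S^1\vee S^2$, and its two components are $g$ and $S$. So $T$ is obtained from
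the torus $T^2\to S^1\xrightarrow{g}X$ by a disc replacement with difference $S$.
The latter torus has value $\chi(g)$, and (b) follows.

Condition (a) may fail for annuli, because $\fm$ can act non-trivially on
$Z(\gamma)$. We repair this by passing to the associated graded of a self-dual
filtration, modelled on the monodromy filtration \cite[\S1.6]{Deligne}.

Let $V$ be a finite-dimensional $A$-module with $\fm^{\ell+1}V=0$. We define an
increasing filtration with $W^\ell_{-\ell-1}V=0$ and $W^\ell_\ell V=V$ by
induction on $\ell$. For $\ell=0$ there is nothing more to define. For
$\ell\geq1$ put
\[
N=\fm^\ell V,\qquad K=\{v\in V:\fm^\ell v=0\}.
\]
Then $N\subset K$, and $K/N$ is killed by $\fm^\ell$. For
$-\ell\leq i\leq\ell-1$, let $W^\ell_iV$ be the preimage in $K$ of
$W^{\ell-1}_i(K/N)$. This filtration has three properties, each following by
induction.
\begin{enumerate}
\item[(i)] It is preserved by any isomorphism which is semilinear over an
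isomorphism of algebras.
\item[(ii)] The ideal $\fm$ acts by zero on the associated graded, since
$\fm N=0$ and $\fm V\subset K$.
\item[(iii)] If $V$ and $V'$ are dual modules, then
$(W^\ell_iV)^\perp=W^\ell_{-i-1}V'$, since $N^\perp=K'$ and $K^\perp=N'$.
\end{enumerate}

Fix $\ell$ with $\fm^{\ell+1}=0$ and filter each $Z(\gamma)$ by $W^\ell$. By (i),
the filtration does not depend on the point of $\gamma$ at which $A$ acts, and it
is preserved by all cylinders. By (iii), the pairing of $Z(\gamma)$ with
$Z(\bar\gamma)$ and its inverse are filtered maps. These morphisms, together with
tori, generate $\Ann^X$. So the restriction of $Z$ to $\Ann^X$ lifts to filtered
spaces. Its associated graded $Y$ is a symmetric monoidal functor with the same
values on tori. By (ii), $u(\sigma)$ acts on $Y(\gamma)$ as the scalar
$\rho(\sigma)$. Hence $(\rho,Y)$ is an annular extension.

\subsection{From an annular extension to a gauging}

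If $A=\bbC$ the action is trivial, and pulling back from a point gives a gauging.
So assume that $A\neq\bbC$, and let $(\rho,Y)$ be an annular extension of $\chi$.

Let $\sum_jb_j\otimes b^j$ be the inverse of the Frobenius pairing. For $a\in A$
and $g\in\Gamma$ we have
\begin{align}
\sum_j\epsilon(ab_j)\,b^j&=a,\label{eq:id1}\\
\sum_j\tau(b_j)\,\tau(b^j)&=0,\label{eq:id2}\\
\sum_j\epsilon\big(a\,b_j\,g(b^j)\big)&=\tau(a)\chi(g).\label{eq:id3}
\end{align}
The first identity is the definition. For the second, the element
$w=\sum_jb_j\tau(b^j)$ satisfies $\epsilon(aw)=\tau(a)$ for all $a$. By
non-degeneracy, $\fm w=0$. As $\fm\neq0$, the element $w$ is not a unit, so
$\tau(w)=0$. The left side of the third identity is the trace of
$b\mapsto a\,g(b)$, and this map is nilpotent when $a\in\fm$.

We now define $Z$. If $\gamma$ is essential, put $Z(\gamma)=Y(\gamma)$. If not,
let $Z(\gamma)$ be the space of flat sections of $A$ along $\gamma$, which is a
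copy of $A$. For each inessential $\gamma$ choose a null-homotopy. We make the
same choice for $\gamma$ and $\bar\gamma$, and the constant choice for constant
circles.

Given a connected $X$-surface $\Sigma$, let $\hat\Sigma$ be the result of capping
its inessential boundary circles with the chosen discs. All boundary circles of
$\hat\Sigma$ are essential, so it is not a disc. Its Euler characteristic
$\eu(\hat\Sigma)$ is therefore $2$ (a sphere), $0$ (an annulus or torus), or
negative. For states $a_1,\dots,a_n$ on the inessential circles and $v$ on the
essential ones, define
\begin{equation}\label{eq:corr}
\langle\Sigma\rangle(a_1,\dots,a_n;v)=
\begin{cases}
\rho(\hat\Sigma)\,\epsilon(a_1\cdots a_n)&\text{if }\eu(\hat\Sigma)=2,\\
\tau(a_1)\cdots\tau(a_n)\,Y(\hat\Sigma)(v)&\text{if }\eu(\hat\Sigma)=0,\\
0&\text{if }\eu(\hat\Sigma)<0.
\end{cases}
\end{equation}
In the first line each $a_i$ is extended to a flat section over the sphere.

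These correlators are invariant under diffeomorphism and homotopy relative to the
boundary. The constant cylinder gives the pairing of $Y$ on an essential circle.
On an inessential circle its capped sphere is null-homotopic, so it gives the
Frobenius pairing. Both are perfect. It remains to check the gluing rule, for
which there are three cases.

\emph{Gluing along an essential circle.} This commutes with capping, and Euler
characteristics add. Each capped piece has non-empty boundary, so it has
$\eu\leq0$. If some piece has $\eu<0$, both sides of the gluing rule vanish.
Otherwise all the capped pieces are annuli, and the rule holds because $Y$ is a
functor.

\emph{Gluing two surfaces $\Sigma_1,\Sigma_2$ along an inessential circle.} The
result $\Sigma$ satisfies
$\eu(\hat\Sigma)=\eu(\hat\Sigma_1)+\eu(\hat\Sigma_2)-2$.
\begin{itemize}
\item If both $\hat\Sigma_i$ are spheres, the two caps along the cut cancel, so
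$\rho(\hat\Sigma)=\rho(\hat\Sigma_1)\rho(\hat\Sigma_2)$. The rule follows from
\eqref{eq:id1}.
\item If $\hat\Sigma_1$ is a sphere and $\eu(\hat\Sigma_2)=0$, then $\hat\Sigma$
is obtained from $\hat\Sigma_2$ by a disc replacement with difference
$\hat\Sigma_1$. The rule follows from (a), on applying $\tau$ to \eqref{eq:id1}.
\item If both have $\eu=0$, then $\eu(\hat\Sigma)=-2$, and the contraction
vanishes by \eqref{eq:id2}.
\item If either has $\eu<0$, then so does $\hat\Sigma$, and both sides vanish.
\end{itemize}

\emph{Gluing a surface $\Sigma_1$ to itself along an inessential circle.} This
lowers the Euler characteristic of the capped surface by $2$. If $\hat\Sigma_1$
is a sphere, the new capped surface is a torus with a compression
$(\hat\Sigma_1,g)$. By \eqref{eq:id3}, the contraction is
$\rho(\hat\Sigma_1)\chi(g)\prod_i\tau(a_i)$, the product being over the remaining
circles. This agrees with \eqref{eq:corr} by (b). If $\eu(\hat\Sigma_1)=0$, the
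contraction vanishes by \eqref{eq:id2}, as required. If $\eu(\hat\Sigma_1)<0$,
both sides vanish.

So $Z$ is an $X$-theory, and it restricts to $Y$. If a surface of genus zero is
mapped to a point, or is a cylinder along a path, then its capped sphere is
null-homotopic. The first line of \eqref{eq:corr} then shows that the
globalization of $Z$ is $A$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Ordinary symmetries}

When $X=BG$ for a discrete group $G$, the criterion becomes linear algebra.

\begin{cor}\label{cor:discrete}
A local algebra $A$ is gaugeable over $BG$ if and only if there is a
representation $V=\bigoplus_{g\in G}V_g$ of $G$, with each $V_g$
finite-dimensional and $hV_g=V_{hgh^{-1}}$, such that
\begin{enumerate}
\item[(1)] each $g$ acts as the identity on $V_g$;
\item[(2)] $V$ has an invariant symmetric form pairing $V_g$ perfectly with
$V_{g^{-1}}$;
\item[(3)] the function $f(g,h)=\trc(h\,|\,V_g)$ on commuting pairs satisfies
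$f(g,h)=f(h,g^{-1})$ and $f(1,h)=\chi(h)$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $\rho$ is trivial and (a) is automatic. A based essential circle is
described by its holonomy $g\neq1$. A cylinder from $g$ to $hgh^{-1}$ is described
by $h$, up to the Dehn twist $h\mapsto hg$. The values of $Y$ on circles and
annuli therefore amount to spaces $V_g$, for $g\neq1$, satisfying (1) and (2).
We may take $V_1=A$. A torus is a commuting pair $(g,h)$, up to conjugation and
the action of $SL_2(\bbZ)$. Its value must be $f(g,h)$, by functoriality if
$g\neq1$ and by (b) if $g=1$. These values are consistent exactly when $f$ is
invariant under the generators $(g,h)\mapsto(g,hg)$ and $(g,h)\mapsto(h,g^{-1})$
of $SL_2(\bbZ)$. The first invariance follows from (1), and the second is in (3).
\end{proof}

If $\chi$ is the character of a finite $G$-set $T$, we can take $V_g=\bbC[T^g]$,
so that $f(g,h)=|T^{\langle g,h\rangle}|$. Hence a local algebra on which $G$ acts
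by a permutation representation is bosonically gaugeable.

Now let $G$ be finite. Call a function $f$ on commuting pairs a \emph{torus
character} if it is invariant under conjugation and under $SL_2(\bbZ)$, and if
each $f(g,\cdot)$ is a virtual character of the centralizer $C_G(g)$. Put
\[
M(G)=\{f(1,\cdot):f\text{ a torus character}\}.
\]
The graded representations $V$ above are the $G$-equivariant vector bundles on
$G$. They form a semisimple category with duals. So a torus character is the
character of a unique virtual bundle $\sum_Bn_BB$, where $B$ runs over the simple
bundles. The invariant form on a self-dual simple bundle is either symmetric or
skew.

\begin{cor}\label{cor:finite}
Let $G$ be finite and $A$ local. In the super case, $A$ is gaugeable if and only
if $\chi\in M(G)$. In the bosonic case, it is gaugeable if and only if
$\chi=f(1,\cdot)$ for a torus character in which every $n_B\geq0$, and $n_B$ is
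even whenever $B$ is self-dual and skew.
\end{cor}
\begin{proof}
Necessity follows from Corollary~\ref{cor:discrete}. Conversely, let $f$ be a
torus character. The identity $f(g,hg)=f(g,h)$ and linear independence of
characters show that (1) holds for every $B$ with $n_B\neq0$. Invariance under
$-1\in SL_2(\bbZ)$ gives $n_B=n_{B^*}$. The bundle $B\oplus B^*$ carries a form as
in (2), whether we make it even or odd. A self-dual $B$ carries such a form in
even parity if it is symmetric, and in odd parity if it is skew. Direct sums of
these pieces realize the multiplicities $n_B$ in each of the two cases.
\end{proof}

In the bosonic case, $f(g,\cdot)$ must be a true character of degree $\chi(g)$.
There are only finitely many of these, so the criterion is a finite test.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic and free groups}\label{sec:cyclic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
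For $g\in\Gamma$, define numbers $c_d(g)$ recursively by
\begin{equation}\label{eq:cd}
\chi(g^n)=\sum_{d\mid n}d\,c_d(g),\qquad n\geq1 .
\end{equation}
If $g$ permutes a basis of $A$, then $c_d(g)$ is the number of cycles of length
$d$.

\begin{thm}\label{thm:cyclic}
Let $A$ be local and gaugeable over $X$. Then, for all $g\in\Gamma$,
\begin{equation}\label{eq:elem}
\begin{cases}
c_d(g)\in\bbZ_{\geq0}\ \text{for all }d\geq1&\text{in the bosonic case,}\\
\chi(g)\in\bbZ&\text{in the super case.}
\end{cases}
\end{equation}
Conversely, if $\Gamma$ acts through a free or cyclic quotient, these conditions
imply that $A$ is gaugeable. If $g$ acts with finite order, the bosonic condition
says that $g$ permutes a basis of $A$.
\end{thm}
\begin{proof}
First take $X=S^1$, with generator $g$. Every pair of integers is
$SL_2(\bbZ)$-equivalent to one of the form $(0,k)$, so the function in
Corollary~\ref{cor:discrete} must be $f(m,n)=\chi(g^{\gcd(m,n)})$. For $m\geq1$,
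\eqref{eq:cd} rewrites this as
\[
f(m,\cdot)=\sum_{d\mid m}c_d(g)\,r_d ,
\]
where $r_d$ is the regular character of $\bbZ/d$. Now $V_m$ is a representation of
$\bbZ/m$, and a faithful linear character occurs in it with multiplicity $c_m(g)$.
So $c_m(g)$ is an integer, and is non-negative in the bosonic case. Conversely,
suppose that this holds for all $m$. Let $V_m$ be the sum over $d\mid m$ of
$|c_d(g)|$ copies of $\bbC[\bbZ/d]$, taken to be odd when $c_d(g)<0$, and let
$V_{-m}=V_m^*$. These spaces satisfy Corollary~\ref{cor:discrete}.

Next we show that the $c_d(g)$ are integers as soon as all the $\chi(g^n)$ are.
Write $\chi(g^n)=\sum_\lambda k_\lambda\lambda^n$, with distinct $\lambda\neq0$
and non-zero integers $k_\lambda$. By Fatou's lemma \cite{Fatou}, a rational
function in $\bbZ[[t]]$ can be written in lowest terms as a quotient of integer
polynomials whose denominator has constant term $1$. Apply this to
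$\sum_{n\geq0}\chi(g^n)t^n=\sum_\lambda k_\lambda/(1-\lambda t)$. We find that the
$\lambda$ are algebraic integers, and that $k_\lambda$ is constant on Galois
orbits. Therefore
\[
\prod_{d\geq1}(1-t^d)^{c_d(g)}=\prod_\lambda(1-\lambda t)^{k_\lambda}\in1+t\,\bbZ[[t]],
\]
where the equality is seen by taking logarithms. Induction on $d$ gives
$c_d(g)\in\bbZ$.

This settles $X=S^1$. Pulling back along loops gives necessity for every $X$. For
sufficiency, pulling back reduces us to $X=BG$ with $G$ free or finite cyclic.

In a free group, each $g\neq1$ lies in a unique maximal cyclic subgroup. That
subgroup is the centralizer of $g$, and is its own normalizer. Choose one maximal
cyclic subgroup $C$ from each conjugacy class, construct
$\bigoplus_{1\neq g\in C}V_g$ as above, and induce it to $G$. The sum of these
representations and $V_1=A$ has finite-dimensional components and satisfies (1)
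and (2). It satisfies (3) because every commuting pair lies in a cyclic subgroup.

Finally, suppose that $g$ acts with order dividing $N$ and that the $\chi(g^n)$
are integers. Then $\chi(g^n)$ depends only on $\gcd(n,N)$. Hence $c_d(g)=0$ unless
$d\mid N$, and $\chi=\sum_{d\mid N}c_d(g)r_d$ on $\bbZ/N$. This is a virtual
permutation character, and it is a true one exactly when all $c_d(g)\geq0$.
Corollaries~\ref{cor:discrete} and~\ref{cor:finite} complete the proof.
\end{proof}

Consider the example of \cite{GRT}, namely $A=\bbC[x,y]/(x^2,y^2)$ with
$g(x)=ux$ and $g(y)=u^{-1}y$. Here $\chi(g^n)=2+u^n+u^{-n}$. For a root of unity
$u$, the traces are integers when $u$ has order $1$, $2$, $3$, $4$ or $6$. The
first three cases are permutation representations, and so are gaugeable. In the
last two, $c_2(g)=-1$. These are bosonically anomalous, although every trace is a
non-negative integer. Stacking does not help: for $u=i$, the algebra
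$A^{\otimes k}$ has $c_2(g)=-2^{k-1}$.

The obstruction also applies in any dimension $d\geq2$. Given a $d$-dimensional
theory $Z$ over $X$ and a closed oriented $(d-2)$-manifold $N$, the assignment
$\Sigma\mapsto Z(N\times\Sigma)$ is a two-dimensional theory over $X$. Induction
preserves permutation representations, so Lemma~\ref{lem:local} and
Theorem~\ref{thm:cyclic} apply to give the following: a bosonically gaugeable
symmetry of finite order permutes a basis of $Z(N\times S^1)$, for every $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite groups}\label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $G$ be finite, and write $I(G)$ for the ring of integer-valued virtual
characters. A torus character has $f(1,g)=f(g,1)\in\bbZ$, so $M(G)\subset I(G)$.
The reverse inclusion very nearly holds.

\begin{thm}\label{thm:finite}
If $\chi\in I(G)$, then $2\chi\in M(G)$ and $\chi^2\in M(G)$. If $G$ has abelian
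Sylow $2$-subgroups, then $M(G)=I(G)$.
\end{thm}

Thus, in the super case, if a local algebra $A$ has integer traces then
$A\otimes A$ is gaugeable. If the Sylow $2$-subgroups are abelian, then $A$ itself
is gaugeable.

We can also describe the group of anomalies. Let $R(G)$ be the group of
real-valued virtual characters. By \eqref{eq:AU} and the parity argument of
Corollary~\ref{cor:finite}, its elements are exactly the characters of local
commutative Frobenius superalgebras. Such an algebra is gaugeable if and only if
its class vanishes in
\begin{equation}\label{eq:group}
R(G)/M(G)\cong\bbZ^r\oplus(\bbZ/2)^s .
\end{equation}
Indeed, $I(G)/M(G)$ is killed by $2$, while $R(G)/I(G)$ is free because $I(G)$ is
the Galois-fixed sublattice. Its rank $r$ is the number of conjugacy classes of
elements up to inversion, minus the number of conjugacy classes of cyclic
subgroups.

To prove the theorem we need some ways of making torus characters. They form a
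ring, and they pull back along homomorphisms. They can also be induced from a
subgroup $H$, by
\[
(\Ind f)(g,h)=\frac1{|H|}\sum_{x\in G:\ x^{-1}\langle g,h\rangle x\,\subset H}f(x^{-1}gx,x^{-1}hx).
\]
This is the character of the induced virtual bundle, and the formula shows that
it is $SL_2(\bbZ)$-invariant. So the $M(G)$ are rings, preserved by inflation and
induction. They contain all virtual permutation characters.

\subsection{Groups of prime-power order}

Let $K$ be a normal subgroup of a finite $p$-group $P$. A \emph{virtual $K$-set}
is an element of the Burnside ring of $K$. Let $L(K,P)\subset I(K)^P$ consist of
the characters of those virtual $K$-sets which are fixed under conjugation by
$P$. We use two known results.
\begin{itemize}
\item The character of any rational representation of a finite $p$-group is a
virtual permutation character \cite{Ritter,Segal}.
\item If $K$ contains no subgroup $C_p\times C_p$ which is normal in $P$, then $K$
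is cyclic, or $p=2$ and $K$ is a non-abelian dihedral, semidihedral or generalized
quaternion group \cite[Lemma 1.4]{Berkovich}.
\end{itemize}
The next proof is an equivariant form of Roquette's induction \cite{Roquette}.

\begin{lem}\label{lem:pgroup}
If $\psi\in I(K)^P$, then $2\psi$ and $\psi^2$ lie in $L(K,P)$. If $p$ is odd or
$K$ is abelian, then $\psi\in L(K,P)$.
\end{lem}
\begin{proof}
For an irreducible character $\xi$ of $K$, let $\tilde\xi$ be the sum of its
distinct Galois conjugates. We first prove the following by induction on $|K|$.

\emph{Claim. If $\tilde\xi$ is $P$-invariant, then $2\tilde\xi\in L(K,P)$.
Moreover $\tilde\xi\in L(K,P)$, except possibly when $p=2$, $K$ is non-abelian and
$\xi$ is real-valued.}

The kernel of $\xi$ is that of $\tilde\xi$, so it is normal in $P$. Dividing by
it, we may assume that $\xi$ is faithful. Then $K$ has cyclic centre.

Suppose that $K$ contains a subgroup $E\cong C_p\times C_p$ normal in $P$. Then
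$K$ acts non-trivially on $E$. The Sylow $p$-subgroups of
$GL_2(\mathbb F_p)$ have order $p$, so $P'=C_P(E)$ satisfies $P=KP'$, and
$K'=K\cap P'$ has index $p$ in $K$. The group $K$ centralizes one subgroup
$E_0\subset E$ of order $p$, and permutes the other $p$ such subgroups
transitively. Since $E_0$ acts by non-trivial scalars, the representation $\xi$ is
the direct sum of the fixed spaces of those $p$ subgroups. Hence
$\xi=\Ind_{K'}^K\xi'$, where $\xi'$ is the character of $K'$ on the fixed space of
one of them.

Passing from $\xi$ to $\xi'$ commutes with Galois conjugation and with conjugation
by $P'$. So $\tilde\xi'$ is $P'$-invariant and induces to $\tilde\xi$, and $\xi'$
is real-valued exactly when $\xi$ is. A $P'$-invariant virtual $K'$-set induces to
a $P$-invariant virtual $K$-set. The claim now follows from the claim for
$(K',P')$.

If there is no such $E$, then $K$ is one of the groups listed above. The trivial
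group is immediate. Otherwise, let $\langle z\rangle$ be the unique central
subgroup of order $p$. The virtual set $[K]-[K/\langle z\rangle]$ is
$P$-invariant. For $K$ cyclic, its character is $\tilde\xi$. In the other cases
the faithful irreducible characters are induced from the faithful linear
characters of a cyclic subgroup of index two. They form a single Galois orbit, so
the character of $[K]-[K/\langle z\rangle]$ is $2\tilde\xi$. For dihedral and
quaternion groups $\xi$ is real-valued, and there is nothing more to prove. A
semidihedral group has a single conjugacy class of non-central involutions $t$,
and $\xi(t)=0$. So $[K/\langle t\rangle]-[K/\langle t,z\rangle]$ is $P$-invariant
and has character $\tilde\xi$. This proves the claim.

Any $\psi\in I(K)^P$ is an integer combination of $P$-orbit sums of characters
$\tilde\xi$. Apply the claim to the stabilizer of $\tilde\xi$ in $P$, and sum the
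conjugates of the resulting virtual set over the cosets of the stabilizer. This
proves all the assertions except the one about $\psi^2$. It also shows that
$\psi\in L(K,P)$ whenever every real-valued irreducible character has even
multiplicity in $\psi$.

Finally, write $\psi=\sum_\xi n_\xi\xi$. Then
\[
\psi^2=\psi\bar\psi=\sum_\xi n_\xi^2\,\xi\bar\xi+(\alpha+\bar\alpha)
\]
for some virtual character $\alpha$. The number $n_\xi$ is constant on Galois
orbits and on $P$-orbits. Take $n_\xi^2$ copies of each simple factor of the
algebra $\bbQ K$, where $\xi$ belongs to that factor, and let $P$ act by
conjugation. This is a rational representation of $P$ whose character restricts
to the first sum. That sum is thus the character of the restriction of a virtual
$P$-set, and lies in $L(K,P)$. The remainder $\alpha+\bar\alpha$ lies in $I(K)^P$
and contains each real-valued irreducible character with even multiplicity. So it
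too lies in $L(K,P)$.
\end{proof}

\subsection{Quasi-elementary groups}

A group is \emph{quasi-elementary} if it has the form $G=C\rtimes P$, where $P$ is
a $p$-group and $C$ is cyclic of order prime to $p$. For such a group let $K$ be
the kernel of the action of $P$ on $C$. Let $\theta$ be the sum of the faithful
linear characters of $C$. For $\psi\in I(K)^P$, write $[\psi]$ for the function
$\theta\boxtimes\psi$ on the normal subgroup $C\times K$, extended by zero to $G$.

\begin{lem}\label{lem:qe}
If $\psi\in L(K,P)$, then $[\psi]\in M(G)$.
\end{lem}
\begin{proof}
Let $T$ be a $P$-invariant virtual $K$-set with character $\psi$. The virtual
$C$-set $\Theta=\sum_{D\leq C}\mu(|D|)[C/D]$, with $\mu$ the M\"obius function, has
character $\theta$. For commuting elements $g=ck$ and $h=c'k'$ of $C\times K$, put
\[
f(g,h)=\big|\Theta^{\langle c,c'\rangle}\big|\cdot\big|T^{\langle k,k'\rangle}\big|,
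\]
and put $f=0$ on all other commuting pairs in $G$. This function is
conjugation-invariant and depends only on $\langle g,h\rangle$. Also
$f(1,\cdot)=[\psi]$. We must show that $f(g,\cdot)$ is a virtual character for
$g=ck\in C\times K$.

We have $C_G(g)=C\rtimes P_g$, where $P_g=C_P(c)\cap C_P(k)$. Put $K_g=K\cap P_g$.
The character $\psi_k$ of the virtual $K_g$-set $T^k$ is $P_g$-invariant. The
character of $\Theta^c$ is $\sum_\lambda m(\lambda)\lambda$, where $\lambda$ runs
over the linear characters of $C$ and
\[
m(\lambda)=\sum_{\langle c\rangle\leq D\leq\ker\lambda}\mu(|D|).
\]
This number is $P$-invariant. It vanishes if some prime $q$ divides
$|\ker\lambda|$ but not the order of $c$, since the terms $D$ and $D\times C_q$
then cancel.

Suppose that $m(\lambda)\neq0$ and that $x\in P_g$ fixes $\lambda$. Consider a
Sylow $q$-subgroup of $C$. If $q$ divides the order of $c$, then $x$ fixes a
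non-trivial element of this cyclic $q$-group. As $x$ has order prime to $q$, it
acts trivially on it. If not, then $\lambda$ is faithful on this subgroup, and
again $x$ acts trivially. Hence $x\in K_g$. So $P_g/K_g$ acts freely on the
$\lambda$ with $m(\lambda)\neq0$. Summing over representatives of the orbits gives
\[
f(g,\cdot)=\sum_\lambda m(\lambda)\,\Ind_{C\times K_g}^{C_G(g)}(\lambda\boxtimes\psi_k),
\]
which is a virtual character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Solomon's induction theorem \cite[Ch.~8]{Isaacs} states that
$1_G=\sum_Hn_H\Ind_H^G1_H$, for integers $n_H$ and quasi-elementary subgroups $H$.
Thus every virtual character $\eta$ equals $\sum_Hn_H\Ind_H^G\Res_H\eta$. As $M$ is
preserved by induction, we may assume that $G=C\rtimes P$.

The constituents of the restriction to $C$ of an irreducible character of $G$ all
have the same kernel $D$. Sorting irreducible characters by $D$ is compatible with
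Galois conjugation. So every element of $I(G)$ is a sum of integer-valued pieces,
each inflated from a group $G/D=(C/D)\rtimes P$ and involving only faithful
characters of $C/D$.

Let $\chi$ be such a piece, and replace $G$ by $G/D$. Every faithful character of
$C$ has stabilizer $C\times K$. By Clifford theory, the constituents of $\chi$ are
induced from $C\times K$, so $\chi$ vanishes outside that subgroup. Its restriction
to $C\times K$ has the form $\sum_\lambda\lambda\boxtimes\psi_\lambda$, with
$\lambda$ faithful. Since $|C|$ and $|K|$ are coprime, Galois automorphisms act
independently on the two factors. They permute the $\lambda$ transitively, so all
the $\psi_\lambda$ equal a single $\psi\in I(K)^P$. Thus $\chi=[\psi]$.

Lemmas~\ref{lem:pgroup} and~\ref{lem:qe} now show that $2\chi\in M(G)$, and that
$\chi\in M(G)$ if $p$ is odd or $P$ is abelian. They also show that
$\chi^2=[\psi^2]\cdot[1]\in M(G)$. The first two statements pass to sums of pieces.
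So does the third, because the cross terms in a square lie in
$2I(G)\subset M(G)$.
\end{proof}

\subsection{An anomaly of order two}

The torsion in \eqref{eq:group} does occur, even for an algebra with no odd part.
Let $G=C_3\times Q_8$. Let $\omega$ be a non-trivial character of $C_3$ and $\psi$
the two-dimensional character of $Q_8$. The representation $U$ with character
$(\omega+\bar\omega)\boxtimes\psi$ is the sum of a representation and its dual, so
it has an invariant symmetric form. The six-dimensional algebra $A(U)$ has the
integer-valued character $\chi=2+(\omega+\bar\omega)\boxtimes\psi$.

Every abelian subgroup of $G$ is cyclic. So a torus character extending $\chi$
must send $(g,h)$ to the value of $\chi$ on a generator of $\langle g,h\rangle$.
For the central involution $z$, and $(c,k)\in C_3\times Q_8$, this gives
\[
f\big(z,(c,k)\big)=
\begin{cases}
2-2(\omega+\bar\omega)(c)&\text{if }k\in\langle z\rangle,\\
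2&\text{otherwise.}
\end{cases}
\]
The multiplicity of $\omega\boxtimes1$ in this function is $-\tfrac12$. Hence
$\chi\notin M(G)$, and $A(U)$ cannot be gauged even with odd twisted sectors.

This anomaly can be made invisible to all proper subgroups. Each proper subgroup
is cyclic or is $Q_8$, and on each of them $\chi$ is a virtual permutation
character. (On $Q_8$, the character $2\psi$ is that of
$[Q_8]-[Q_8/\langle z\rangle]$.) Add to $U$ many copies of
$\bigoplus_{H\leq G}\bbC[G/H]$. This leaves the class in \eqref{eq:group}
unchanged, and makes the restriction to every proper subgroup a true permutation
character. In the resulting theory every proper subgroup can be gauged
bosonically, while $G$ cannot be gauged at all.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enlarging the symmetry}\label{sec:extend}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
An anomaly given by a class in the cohomology of a finite group can be removed by
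passing to a finite extension of the group \cite{WWW}. To ask the same question
here, call a map $X'\to X$ of connected spaces an \emph{enlargement} if it is
surjective on $\pi_1$. This allows higher-form symmetries to be added too.

\begin{thm}\label{thm:extend}
An algebra $A$, not necessarily local, becomes gaugeable over some enlargement of
$X$ if and only if \eqref{eq:elem} holds for every local factor and every element
of its stabilizer. In the super case with $X=BG$ and $G$ finite, one can then take
$X'=B\tilde G$, for a finite group $\tilde G$ depending only on $G$.
\end{thm}
\begin{proof}
Necessity follows from Lemma~\ref{lem:local} and Theorem~\ref{thm:cyclic}. For
sufficiency, take $X'$ to be a wedge of circles. The stabilizers are then free,
and the same two results apply.

For the last assertion we first find a finite group $\tilde G$ and a surjection
$q:\tilde G\to G$ with the following property.
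\begin{quote}
$(*)$ If $S\leq\tilde G$ has prime-power order and $q$ is non-trivial on the
centre of $S$, then $q(S)$ is cyclic.
\end{quote}
Choose a surjection onto $G$ from a free profinite group $F$ of finite rank.
Consider the finite quotients of $F$ lying over $G$. Their subgroups violating
$(*)$ form an inverse system of finite sets. Suppose that all of these sets are
non-empty. Then a point of the inverse limit gives a closed pro-$p$ subgroup of $F$
with non-cyclic image in $G$. The same compactness argument, applied to central
elements with non-trivial image in $G$, shows that this subgroup has non-trivial
centre. But closed pro-$p$ subgroups of free profinite groups are free pro-$p$,
and free pro-$p$ groups of rank at least two have trivial centre
\cite[Chs.~7--8]{RZ}. So some finite quotient $\tilde G$ satisfies $(*)$.

Property $(*)$ passes to the preimage of any subgroup of $G$. It therefore suffices
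to show that $\chi\circ q\in M(\tilde G)$ for $\chi\in I(G)$. By $(*)$, every
abelian subgroup of $\tilde G$ has cyclic image. Define $f(g,h)$ to be the value
of $\chi$ on any generator of $q(\langle g,h\rangle)$. This is invariant under
conjugation and $SL_2(\bbZ)$, and $f(1,\cdot)=\chi\circ q$.

By Brauer's theorem \cite[Ch.~8]{Isaacs}, a class function is a virtual character
if its restriction to every nilpotent subgroup is one. So let
$S\leq C_{\tilde G}(g)$ be nilpotent. We may assume that it contains $g$. Write
$q(S)=S_1\times S_2$, where $S_1$ is the product of the Sylow subgroups for the
primes dividing the order of $q(g)$. By $(*)$, the group $S_1$ is cyclic. Expand
$\chi|_{q(S)}=\sum_\beta\alpha_\beta\boxtimes\beta$ in the irreducible characters
$\beta$ of $S_2$. The orders of $S_1$ and $S_2$ are coprime, so each $\alpha_\beta$
is integer-valued. It is thus the character of a virtual $S_1$-set $T_\beta$. For
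$h\in S$ with $q(h)=(h_1,h_2)$, we get
\[
f(g,h)=\sum_\beta\big|T_\beta^{\langle q(g),h_1\rangle}\big|\,\beta(h_2).
\]
This is a virtual character of $S$, so $f$ is a torus character.
\end{proof}

So the torsion in \eqref{eq:group} can always be removed by a finite extension. By
contrast, the bosonic anomaly found in \S\ref{sec:cyclic} for $u=i$ survives every
enlargement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:disc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For discrete $G$, Turaev \cite{Turaev} identified $BG$-theories with crossed
$G$-algebras (see also \cite{MS}). Staic and Turaev \cite{ST} described the
algebraic structure underlying a theory over a general space. These descriptions
express gauging as a system of non-linear equations for the products of twisted
sectors, but do not say when the system can be solved. It can always be solved
for semisimple $A$ \cite{Turaev,MS}, the case studied further in \cite{GPRS}.
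Outside that case, solutions have been constructed in geometric settings, such as
Landau--Ginzburg orbifolds \cite{Kaufmann} and global quotients \cite{FG}. Odd
twisted sectors already appear in \cite{Kaufmann}. The obstruction used in
\cite{GRT} comes from the identity $\chi(g)=\dim V_g$. We know of no earlier
condition which is both necessary and sufficient. Our proof of
Theorem~\ref{thm:main} does not use any classification of $X$-theories.

The necessity of modular invariance on the torus is familiar from the theory of
orbifolds \cite{Vafa}. Its consequence for twisted Witten indices of cyclic
groups, that $f(m,n)$ depends only on a greatest common divisor, is used for
example in \cite{PV}. The integrality and positivity of the numbers $c_d$ are the
conditions of Dold \cite{Dold} and of Puri and Ward \cite{PW} from the theory of
periodic points. What Theorem~\ref{thm:main} adds is sufficiency. It relies on the
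degeneracy of non-semisimple theories, which is seen without symmetry in the
vanishing of the partition functions of $A(U)$ above genus one \cite{KOK}.

The same degeneracy produces many of the ambiguities defined in \cite{GRT}. Let
$C_p\times C_p$ act trivially on a bosonic local algebra of dimension $n\geq2$. For
any character $\beta$ of $\bbZ/p$ of degree $n$, the function
$f(g,h)=\beta(\det(g,h))$ comes from data as in Corollary~\ref{cor:discrete}. By
Theorem~\ref{thm:main} there are at least $\binom{n+p-1}{n}$ inequivalent
gaugings. Discrete torsion applied to the trivial gauging gives only $p$ of them.

Theorem~\ref{thm:finite} should be compared with the problem of writing
integer-valued characters as differences of permutation characters. The reduction
to quasi-elementary groups is standard there \cite{BD}, and $C_3\times Q_8$ is the
group in Serre's example of a rational representation which cannot be so written
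\cite[Ex.~13.4]{Serre}. The answers differ, however. Bartel and Dokchitser
\cite{BD} showed that the quotient of $I(G)$ by the virtual permutation characters
has unbounded exponent, whereas $I(G)/M(G)$ has exponent at most two. So there are
gaugeable theories whose characters are not those of any virtual $G$-set.

We have not found a closed formula for the integer $s$ in \eqref{eq:group},
although for any given group it is determined by integer linear algebra with the
character tables of the centralizers. Our arguments also do not cover symmetries
that act on spacetime, such as orientation reversal. In dimensions above two they
give only necessary conditions.

\end{document}
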